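\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\alpha}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\Y{\mathcal Y}
\def\dd{\,{\rm d}}

\begin{document}
\title[Blow-up with memory]{Blow-up mechanisms for the semilinear heat equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how solutions of $\partial_t^\a u-\Delta u=u^p$ in $\R^N$ blow up, where $\partial_t^\a$ is the Caputo derivative of order $\a\in(0,1)$. The spatially flat mechanism that governs the classical equation breaks down for every $\a<1$: no nonconstant radially decreasing solution follows it. The alternatives depend on an explicit critical order $\a_*(N,p)\in[0,1)$. For $\a>\a_*$ there are nonconstant backward self-similar solutions, even for subcritical $p$, and monotone solutions blow up at the self-similar rate. For $\a<\a_*$ there are no monotone self-similar profiles. In this case, if $p$ exceeds the Joseph--Lundgren exponent, an open set of radially decreasing data produces type~II blow-up, whose rate and profile we determine.
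\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Aim}
This paper asks how nonnegative solutions of
\begin{equation}\label{eq:problem}
\partial_t^\a u-\Delta u=u^p\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0\quad\text{in }\R^N,
\end{equation}
become unbounded. Throughout, $N\ge1$, $p>1$, $\a\in(0,1)$, and
$$
\partial_t^\a u(x,t)=\frac1{\Gamma(1-\a)}\,\partial_t\int_0^t\frac{u(x,s)-u_0(x)}{(t-s)^\a}\dd s .
$$
This is the inhomogeneous heat equation with memory analyzed by Cort\'azar, Quir\'os and Wolanski in~\cite{CQW-profiles}, with the standard Laplacian and with a forcing term generated by the solution itself. As in that work, solutions are understood through the formula
\begin{equation}\label{eq:duhamel}
u(t)=Z(t)*u_0+\Y[u^p](t),\qquad \Y[F](t):=\int_0^tY(t-s)*F(s)\dd s,
\end{equation}
where $*$ is convolution in space; see~\cite{KSZ}. The kernels $Z$ and $Y$ are superpositions of Gaussians, with weights that do not depend on the dimension. They are positive and radially decreasing, and their masses are $1$ and $j(t):=t^{\a-1}/\Gamma(\a)$. For bounded $u_0\ge0$, a contraction argument that uses only these masses gives a unique maximal solution, which is unbounded if its existence time $T$ is finite; see~\cite{CQW-semilinear}. Set
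$$
a=\frac2{p-1},\qquad m=\frac2\a,\qquad \gamma=\frac am=\frac\a{p-1}.
$$
The equation is invariant under $u\mapsto\mu^au(\mu x,\mu^mt)$. Blow-up is of \emph{type I} if $(T-t)^\gamma\|u(t)\|_\infty$ stays bounded, and of \emph{type II} otherwise.

When we zoom in at a singularity the initial time recedes to $-\infty$, and the equation becomes
\begin{equation}\label{eq:ancient}
\partial_t^\a u-\Delta u=u^p,\qquad \partial_t^\a u(x,t)=\frac{\a}{\Gamma(1-\a)}\int_{-\infty}^t\frac{u(x,t)-u(x,s)}{(t-s)^{1+\a}}\dd s .
\end{equation}
It has the \emph{flat} solution $\kappa(T-t)^{-\gamma}$, where
\begin{equation}\label{eq:b}
\kappa^{p-1}=b(\gamma),\qquad b(\mu):=\frac{\Gamma(\mu+\a)}{\Gamma(\mu)}.
\end{equation}
Note that $b$ is strictly increasing on $(0,\infty)$ and that $b(\gamma+1)=p\kappa^{p-1}$. For $\a=1$ the flat solution describes typical blow-up. We will show that any amount of memory destroys this picture, and identify two mechanisms that appear in its place.

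\noindent\emph{Notation. } We put $r=|x|$ and identify radial functions with even functions of $r$. We write $\Delta_d=\partial_r^2+\frac{d-1}r\partial_r$, and $f\simeq g$ if $f/g$ lies between two positive constants. The space $C^2_b$ consists of the $C^2$ functions which are bounded together with their derivatives of order one and two.

\subsection{Stationary solutions. Critical exponents}
Let $U$ be the radial solution of $\Delta U+U^p=0$ with $U(0)=1$, and $U_\lambda(r)=\lambda^{-a}U(r/\lambda)$. The Sobolev and Joseph--Lundgren exponents are
$$
p_S=\frac{N+2}{N-2}\quad(N\ge3),\qquad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}}\quad(N\ge11),
$$
and they are infinite in lower dimensions. For $p\ge p_{JL}$ we use the singular solution $U_*=\ell_*r^{-a}$, $\ell_*^{p-1}=a(N-2-a)$, and we let $\sigma$ be the smaller root of
\begin{equation}\label{eq:sigma}
\sigma^2-(N-2-2a)\sigma+2(N-2-a)=0 .
\end{equation}
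Then $\sigma>2$, and $\nu:=a+\sigma$ satisfies $\nu(N-2-\nu)=p\ell_*^{p-1}$ and $\nu\le(N-2)/2$, with strict inequality if $p>p_{JL}$. For $p<p_{JL}$ we set $\sigma=\infty$. The \emph{critical order} is
$$
\a_*:=2/\sigma\in[0,1).
$$
Thus $\a>\a_*$ means $m<\sigma$, and this always holds when $N\le10$. For $N=13$ and $p=3$ one finds $\a_*=1/2$.

We will use the following classical facts; see~\cite{JL,Wang,GNW,QS}. If $p<p_S$, then $U$ has a zero. If $p_S\le p<p_{JL}$, then $U>0$ and the graphs of $U_1$ and $U_2$ meet. If $p\ge p_{JL}$, then $U>0$ and $0<U_*-U\le Cr^{-\nu}\log(2+r)$. If $p>p_{JL}$, then
\begin{equation}\label{eq:U}
U\simeq(1+r)^{-a},\qquad 0<U_*-U_\lambda\le C\lambda^\sigma r^{-\nu},\qquad z:=aU+rU'\simeq(1+r)^{-\nu}.
\end{equation}
In particular, for every $p>1$,
\begin{equation}\label{eq:gap}
\text{if }U>0\text{ and }0<k<\sigma,\text{ then }\inf_{r\ge0}\,(1+r)^{a+k}(U_1-U_2)(r)\le0 .
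\end{equation}

\subsection{Assumptions on $u_0$}
We always assume that
\begin{equation}\label{H1}\tag{H$_1$}
u_0\in C^2_b\text{ is nonnegative, radial, nonincreasing in }r\text{ and not constant}.
\end{equation}
Convolution with $Z$ or $Y$ preserves radial monotonicity, so $u(\cdot,t)$ is nonincreasing in $r$. We write
$$
M(t)=\|u(t)\|_\infty=u(0,t),\qquad \lambda(t)=M(t)^{-1/a},\qquad V=pu^{p-1}.
$$
In two of the theorems we also require $u_0$ to be a strict subsolution,
\begin{equation}\label{H2}\tag{H$_2$}
\inf_{\R^N} g>0,\quad\text{where } g:=\Delta u_0+u_0^p .
\end{equation}

\noindent\emph{Remark. } Condition~\eqref{H2} is open in $C^2_b$. It holds for small perturbations of positive constants, and for $U+c$ with $c>0$ if $p\ge p_S$. It makes $u$ increasing in time. It also forces $\inf u_0>0$, so that $T<\infty$ by comparison with a spatially homogeneous solution~\cite{VZ}.

\subsection{Precedents}
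For $\a=1$ we refer to~\cite{QS}. Giga and Kohn~\cite{GK85} proved that, if $p\le p_S$, the only bounded positive self-similar profile is the constant one. If $p<p_S$, then $(T-t)^{1/(p-1)}\|u(t)\|_\infty\to\kappa$; see~\cite{GK87,MZ,Quittner}. Friedman and McLeod~\cite{FM} showed that solutions which increase in time blow up with type~I, whatever the value of $p$. For $p>p_{JL}$, Herrero and Vel\'azquez~\cite{HV} found radial type~II solutions, with rates $(T-t)^{-na/\sigma}$ for integers $n>\sigma/2$; see also~\cite{Mizoguchi}. Such solutions are exceptional. Matano and Merle~\cite{MM} proved that along a ray of nonnegative radial data blow-up is flat and of type~I, except for finitely many values of the parameter.

For $\a<1$, the work on~\eqref{eq:problem} has focused on whether and when blow-up takes place. See~\cite{ZS,CQW-semilinear} for the Fujita exponent, \cite{HK} for life spans, and~\cite{VZ,FLY} for bounded domains. The rate of spatially homogeneous solutions comes from the theory of Volterra equations~\cite{RO}. We know of no earlier description of the shape of the singularity. The results for other nonlocal operators point towards the classical picture: there are theorems of Giga--Kohn type for the half Laplacian~\cite{DSWW} and for $(\partial_t-\Delta)^s$~\cite{SWWY}, and an optimal Liouville theorem for the latter~\cite{GOX}. Nonconstant profiles were found by formal and numerical methods for fourth order equations in~\cite{BGW}.

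Several of our tools have classical ancestors. Shooting for blow-up profiles was used in~\cite{Troy}, barriers for $\partial_tu$ and $\partial_ru$ in~\cite{FM}, and rescaling to a stationary solution in~\cite{GK87}. Multiplying the radial derivative by a power of $r$, as we do at the end of Section~\ref{sect:profiles}, is a device from the theory of stable elliptic solutions~\cite{CC}.

\subsection{Main results}
The following heuristic computation, which is not used in the proofs, explains the critical order. The flat solution with blow-up time $T+|x|^2$ has width $(T-t)^{1/2}$. For $\a<1$ this is much smaller than the diffusive length $(T-t)^{\a/2}$, so diffusion cannot be neglected. At the other extreme, suppose that the core of the solution is a stationary solution $U_{\lambda(t)}$, whose tail $U_*-c\lambda^\sigma r^{-\nu}$ rises at finite speed. Then $\lambda\simeq(T-t)^{1/\sigma}$. This is consistent only if $\lambda$ is much smaller than the diffusive length, that is, if $\a<\a_*$.

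\medskip
\noindent\textsc{Self-similar solutions. } A smooth positive radial function $W$ on $\R^N$ is a \emph{monotone profile} if
\begin{equation}\label{eq:ss}
u(x,t)=(-t)^{-\gamma}W\big(x(-t)^{-\a/2}\big),\qquad t<0,
\end{equation}
solves~\eqref{eq:ancient}, with $\partial_tu>0$ everywhere and $\partial_r\partial_tu<0$ for $r>0$.

\begin{teo}\label{teo:profiles}
If $\a_*<\a<1$, there is a monotone profile. If $0<\a<\a_*$, there is none. Every monotone profile is strictly decreasing in $r$, and satisfies $W(0)>\kappa$ and $r^aW(r)\to\ell$ as $r\to\infty$, for some $\ell\in(0,\infty)$.
\end{teo}

\noindent\emph{Remarks. } (a) The rigidity theorem of Giga and Kohn therefore fails for every $\a<1$, in all dimensions and for all $p\le p_S$.

\noindent(b) The solution~\eqref{eq:ss} blows up only at the origin, and its final profile is the pure power $\ell|x|^{-2/(p-1)}$. For $-1<t<0$ it solves the Caputo problem started at $t=-1$ with an additional bounded forcing term, which accounts for the earlier history.

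\medskip
\noindent\textsc{Flat blow-up. } The next result has no restriction on $\a$, $p$ or $N$, and needs no monotonicity in time.

\begin{teo}\label{teo:notflat}
Let $u_0$ satisfy~\eqref{H1}. If $T<\infty$, then
$$
\limsup_{t\to T}\,(T-t)^\gamma\|u(t)\|_\infty>\kappa .
$$
Moreover, $(T-t)^\gamma u\big((T-t)^{\a/2}y,t\big)$ does not converge to $\kappa$ locally uniformly in $y$.
\end{teo}

\noindent\textsc{Blow-up rates. } The critical order also separates two behaviors in the Cauchy problem.

\begin{teo}\label{teo:typeI}
Let $u_0$ satisfy~\eqref{H1} and~\eqref{H2}. If $0<k\le m$ and $k<\sigma$, then
$$
c(T-t)^{-\gamma}\le\|u(t)\|_\infty\le C(T-t)^{-a/k}\quad\text{for }t\text{ close to }T.
$$
In particular, $\|u(t)\|_\infty\simeq(T-t)^{-\a/(p-1)}$ if $\a>\a_*$.
\end{teo}

\begin{teo}\label{teo:typeII}
Let $p>p_{JL}$ and $0<\a<\a_*$. There is $\eta>0$ such that for every small $c>0$ there is $\delta>0$ with the following property. If $u_0$ satisfies~\eqref{H1} and $\|u_0-U-c\|_{C^2_b}<\delta$, then~\eqref{H2} holds and $u$ blows up in finite time with type~II. More precisely, for $t$ close to $T$,
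\begin{gather}
\label{eq:rateII}
\|u(t)\|_\infty\simeq(T-t)^{-\frac{2}{\sigma(p-1)}},\\
\label{eq:profileII}
|u(x,t)-U_{\lambda(t)}(x)|\le C\big(|x|+\lambda(t)\big)^{\eta-a}\quad\text{for }|x|\le1 .
\end{gather}
Consequently, $u(x,T^-)=\ell_*|x|^{-a}\big(1+O(|x|^\eta)\big)$ as $x\to0$.
\end{teo}

\noindent\emph{Remarks. } (a) Type~II blow-up thus occurs for time-increasing solutions, and it is stable among radially nonincreasing data. Compare with~\cite{FM} and~\cite{MM}. Theorems~\ref{teo:typeI} and~\ref{teo:typeII} together show that the value of $\a_*$ is sharp for $p>p_{JL}$.

\noindent(b) The exponent in~\eqref{eq:rateII} does not depend on $\a$. It is the Herrero--Vel\'azquez exponent with $n=1$, an index that is never admissible when $\a=1$. By Theorem~\ref{teo:typeI}, no larger exponent is possible under~\eqref{H1}--\eqref{H2}.

\noindent(c) We leave several questions open: whether the solutions in Theorem~\ref{teo:typeI} converge to a monotone profile when $\a>\a_*$, whether all of them are of type~II when $\a<\a_*$, the effect of nonradial perturbations, and the case $\a=\a_*$.

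%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar solutions}\label{sect:profiles}

For $\mu>0$, the derivative in~\eqref{eq:ancient} of $(-t)^{-\mu}\phi(r(-t)^{-1/m})$ at $t=-1$ is
\begin{equation}\label{eq:D}
\begin{aligned}
\D_\mu\phi(r)&=\frac{\a}{\Gamma(1-\a)}\int_1^\infty\frac{\phi(r)-\tau^{-\mu}\phi(r\tau^{-1/m})}{(\tau-1)^{1+\a}}\dd\tau\\
&=\frac1{\Gamma(1-\a)}\int_1^\infty\frac{\tau^{-\mu-1}\,(\mu\phi+\frac rm\phi')(r\tau^{-1/m})}{(\tau-1)^{\a}}\dd\tau .
\end{aligned}
\end{equation}
We have $\D_\mu1=b(\mu)$. The first expression shows that
\begin{equation}\label{eq:Dmono}
\D_\mu\phi(r)\le b(\mu)\phi(r)\quad\text{if }\phi\ge\phi(r)\text{ on }[0,r].
\end{equation}
The function~\eqref{eq:ss} solves~\eqref{eq:ancient} if and only if
\begin{equation}\label{eq:W}
\Delta W=\D_\gamma W-W^p .
\end{equation}

The value $\D_\gamma W(r)$ depends only on the restriction of $W$ to $[0,r]$, so we can shoot from the origin. With $F=\D_\gamma W-W^p$, the initial value problem reads
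$$
W(0)=A>0,\qquad W'(r)=r\int_0^1s^{N-1}F(sr)\dd s .
$$
By the second expression in~\eqref{eq:D}, $\D_\gamma$ is bounded from $C^{n+1}[-R,R]$ to $C^n[-R,R]$ for all $n$ and $R$. Picard iteration in $C^1$ and Gronwall's lemma give a unique even solution, which continues as long as it stays bounded and away from zero. Since $W''=F-(N-1)\int_0^1s^{N-1}F(sr)\dd s$, the solution is smooth, and it depends continuously on $A$ in every $C^n$ norm on compact subintervals. For $A=\kappa$ it is constant.

The profiles of $\partial_tu$ and $\partial_t^2u$ are
$$
W_1=\gamma W+\tfrac rmW'=\tfrac1mr^{1-a}(r^aW)',\qquad W_2=(\gamma+1)W_1+\tfrac rmW_1'=\tfrac1mr^{1-a-m}(r^{a+m}W_1)'.
$$
Let $\omega=-W'/r$ and $\omega_1=-W_1'/r$. Integrating in time,
\begin{equation}\label{eq:integrate}
W(r)=\int_1^\infty\tau^{-\gamma-1}W_1(r\tau^{-1/m})\dd\tau,\qquad \omega(r)=\int_1^\infty\tau^{-\gamma-1-\a}\omega_1(r\tau^{-1/m})\dd\tau .
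\end{equation}
In this section $V=pW^{p-1}$ and $P=p(p-1)W^{p-2}$. Applying $\partial_t$ and $-r^{-1}\partial_r$ to~\eqref{eq:ancient}, we get
\begin{equation}\label{eq:lin}
\begin{aligned}
\Delta W_1&=\D_{\gamma+1}W_1-VW_1,&\quad \Delta W_2&=\D_{\gamma+2}W_2-VW_2-PW_1^2,\\
\Delta_{N+2}\omega&=\D_{\gamma+\a}\omega-V\omega,& \Delta_{N+2}\omega_1&=\D_{\gamma+1+\a}\omega_1-V\omega_1-P\omega W_1.
\end{aligned}
\end{equation}
A monotone profile is a global solution of~\eqref{eq:W} with $W_1>0$, and $\omega_1>0$ for $r>0$. The following lemma is where $\a<1$ enters.

\begin{lema}\label{lem:osc}
There are $\kappa_1<\kappa$ and $R_0>0$ such that no solution of~\eqref{eq:W} satisfies $\omega>0$ and $W\ge\kappa_1$ on $[0,R_0]$.
\end{lema}

\begin{proof}
Since $b(\gamma+\a)<b(\gamma+1)=p\kappa^{p-1}$, there are $\kappa_1<\kappa$ and $\delta>0$ with $p\kappa_1^{p-1}= b(\gamma+\a)+\delta$. Suppose that $\omega>0$ and $W\ge\kappa_1$ on $[0,R_0]$. By~\eqref{eq:Dmono} and~\eqref{eq:lin}, $\Delta_{N+2}\omega\le-\delta\omega$ at the origin, and also on any interval $[0,r]$ where $\omega$ is nonincreasing. Hence $\omega'$ is negative for small $r>0$ and cannot return to zero. The inequality therefore holds on $[0,R_0]$. This forces the first Dirichlet eigenvalue of the ball of radius $R_0$ in $\R^{N+2}$ to be at least $\delta$, which is false for large $R_0$.
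\end{proof}

\begin{lema}\label{lem:decay}
If $W$ is a monotone profile, then $W(0)>\kappa$, $\omega>0$ on $[0,\infty)$, and $r^aW$ increases to a finite limit.
\end{lema}

\begin{proof}
By~\eqref{eq:integrate}, $\omega>0$ for $r>0$. At the origin, $N\omega(0)=W(0)^p-\kappa^{p-1}W(0)$. Since $W$ is not constant, $W(0)\ne\kappa$. Hence $W(0)>\kappa$ and $\omega(0)>0$.

The inequalities $W_1>0$ and $W_1'\le0$ give $-rW'<aW$ and $rW''\le-(a+1)W'$. Thus $\Delta W\le a(a+1)r^{-2}W$. Since $W_1$ is decreasing, the second expression in~\eqref{eq:D} yields
\begin{equation}\label{eq:decay}
\frac{\kappa^{p-1}}{\gamma}\,W_1\le\D_\gamma W\le a(a+1)r^{-2}W+W^p .
\end{equation}
Let $W_\infty$ be the limit of $W$ at infinity. By~\eqref{eq:integrate}, $W_1\to\gamma W_\infty$, and~\eqref{eq:decay} implies that $W_\infty=0$ or $W_\infty\ge\kappa$. Lemma~\ref{lem:osc} excludes the second option. Now~\eqref{eq:decay} reads
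$$
0<r\frac{{\rm d}}{{\rm d}r}\log(r^aW)=\frac{mW_1}{W}\le C(r^{-2}+W^{p-1}).
$$
The right-hand side tends to zero, so $W\le Cr^{-a/2}$ for large $r$. The right-hand side is then $O(1/r)$, and $\log(r^aW)$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:profiles}]
The last assertion is Lemma~\ref{lem:decay}.

\noindent\emph{Existence. } Let $m<\sigma$ and $A>\kappa$. Then $W_2(0)>0$ and $N\omega_1(0)=p(A^{p-1}-\kappa^{p-1})\gamma A>0$. Let $[0,R)$, $R=R(A)$, be the largest interval on which the solution exists and satisfies $\omega_1>0$ and $W_2>0$. On this interval $r^{a+m}W_1$ increases, so $W_1>0$ and $r^aW$ increases. Moreover, $\omega>0$ by~\eqref{eq:integrate}. It suffices to find $A$ with $R(A)=\infty$.

If $R<\infty$, these monotonicity properties show that the solution continues beyond $R$, with $W(R)>0$ and $W_1(R)>0$. Since $W_2=(\gamma+1)W_1-r^2\omega_1/m$, exactly one of $\omega_1$ and $W_2$ vanishes at $R$. Let $\mathcal A_1$ and $\mathcal A_2$ be the corresponding disjoint sets of values of $A$.

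Both sets are open. Indeed, if $\omega_1(R)=0$, then $\Delta_{N+2}\omega_1(R)<0$ by~\eqref{eq:Dmono} and~\eqref{eq:lin}. If $\omega_1'(R)$ were zero, we would have $\omega_1''(R)<0$, which is incompatible with $\omega_1>0$ on $[0,R)$. So $\omega_1$ changes sign at $R$ while $W_2$ is still positive, and this persists under small changes of $A$. The argument for $\mathcal A_2$ is the same.

If $A$ is close to $\kappa$, then $W$ is close to $\kappa$ in $C^2[0,R_0]$, so $W_2>0$ and $W\ge\kappa_1$ there. By Lemma~\ref{lem:osc}, $R(A)\le R_0$. Hence $A\in\mathcal A_1$.

We claim that $A\in\mathcal A_2$ for large $A$. Otherwise there are $A_n\to\infty$ outside $\mathcal A_2$. Put $R_n=R(A_n)$, $\lambda_n=A_n^{-1/a}$ and $\widetilde W_n(r)=\lambda_n^aW(\lambda_nr)$. On $[0,R_n)$ we have, by~\eqref{eq:D}, \eqref{eq:Dmono} and~\eqref{eq:lin},
$$
0\le\D_\gamma W\le\kappa^{p-1}W,\qquad \Delta W_1\le p(\kappa^{p-1}-W^{p-1})W_1 .
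$$
If $R_n<\infty$, then $W_1'(R_n)=0$, and the second inequality forces $W(R_n)<\kappa$. The first one gives
$$
0\le\Delta\widetilde W_n+\widetilde W_n^p\le\kappa^{p-1}\lambda_n^2\quad\text{on }[0,R_n/\lambda_n).
$$
On this interval $\widetilde W_n\le1$, so $\widetilde W_n\ge1/2$ for $r\le1$, and then $\widetilde W_n\ge r^{-a}/2$ for $r\ge1$. Hence $R_n/\lambda_n\to\infty$, $\widetilde W_n\to U$ in $C^1_{\rm loc}$, and $U>0$. In the limit, $r^{a+m}z$ is nondecreasing, where $z=aU+rU'$. As $z(0)>0$, we get $z\ge c(1+r)^{-a-m}$. Therefore
$$
(U_1-U_2)(r)=\int_1^2\lambda^{-a-1}z(r/\lambda)\dd\lambda\ge c(1+r)^{-a-m},
$$
against~\eqref{eq:gap}. This proves the claim. Since $(\kappa,\infty)$ is connected, some $A$ lies in neither set, and then $R(A)=\infty$.

\noindent\emph{Nonexistence. } Let $m>\sigma$, and suppose that $W$ is a monotone profile. Put $\phi=-W'$ and $\psi=r^{1-\sigma}\phi$. We have
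$$
\D_{\gamma+1/m}\phi-\Delta\phi-V\phi=-(N-1)r^{-2}\phi,\qquad \D_{\nu/m}\psi=r^{1-\sigma}\D_{\gamma+1/m}\phi .
$$
Equation~\eqref{eq:sigma} can be written as $(\sigma-1)(N-1-\sigma)-(N-1)=2(\sigma-1)(a+1)$. Hence, for $r>0$,
\begin{equation}\label{eq:super}
\D_{\nu/m}\psi-\Delta\psi-V\psi=2(\sigma-1)r^{-1-\sigma}\big(r\phi'+(a+1)\phi\big)>0,
\end{equation}
because $r\phi'+(a+1)\phi=-mW_1'$.

The quotient $Q=W_1/\psi=r^{\sigma-2}W_1/\omega$ has positive derivative for small $r>0$. Suppose that $R$ is its first critical point. Then $W_1\le Q(R)\psi$ on $(0,R]$, with first order contact at $R$, so $\Delta W_1(R)\le Q(R)\Delta\psi(R)$. Since $\gamma+1>\nu/m$, the first expression in~\eqref{eq:D} gives $\D_{\gamma+1}W_1(R)\ge Q(R)\D_{\nu/m}\psi(R)$. Together with~\eqref{eq:super}, this contradicts the equation for $W_1$. So $Q$ is increasing on $(0,\infty)$.

The function $r^\nu\psi=r^{a+1}\phi$ is also increasing, hence so is $r^\nu W_1$. Consequently
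$$
\tau^{-\gamma-1}W_1(r\tau^{-1/m})\le\tau^{-\mu}W_1(r)\quad\text{for }\tau>1,\qquad \mu:=1-\sigma/m>0,
$$
and $\D_{\gamma+1}W_1\ge b(\mu)W_1$. By Lemma~\ref{lem:decay}, $V$ and $W_1$ tend to zero at infinity. Thus $\Delta W_1\ge\frac12b(\mu)W_1$ for large $r$, and $W_1$ decays exponentially by the maximum principle. This is impossible, since $r^\nu W_1$ is positive and increasing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Instability of flat blow-up}\label{sect:flat}

In this section we prove Theorem~\ref{teo:notflat}. For $0<\theta<T$ and $0<\tau<T/\theta$, let
$$
u_\theta(y,\tau)=\theta^\gamma u(\theta^{1/m}y,T-\theta\tau),\qquad M_\theta(\tau)=u_\theta(0,\tau),\qquad \bar u(\tau)=\kappa\tau^{-\gamma}.
$$
We will use the identity
\begin{equation}\label{eq:beta}
\int_\tau^\infty j(s-\tau)s^{-\mu-\a}\dd s=\frac{\tau^{-\mu}}{b(\mu)},\qquad\mu>0 .
\end{equation}
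In particular, $\bar u(\tau)=\int_\tau^\infty j(s-\tau)\bar u(s)^p\dd s$. We first check that a solution which is not faster than the flat one has to converge to it. Here $e_1$ is the first coordinate vector.

\begin{lema}\label{lem:flat}
Assume~\eqref{H1}, $T<\infty$ and $\limsup_{t\to T}(T-t)^\gamma M(t)\le\kappa$. Then, for every $R>0$, $u_\theta(Re_1,\cdot)\to\bar u$ in $L^1_{\rm loc}(0,\infty)$ as $\theta\to0$.
\end{lema}

\begin{proof}
We have $M_\theta\le C\bar u$ and $\limsup_{\theta\to0}M_\theta\le\bar u$ pointwise. By radial monotonicity, and since $\theta$ can be replaced by a fixed multiple of it, it suffices to show that
$$
\int_2^R\big(\bar u(s)^p-u_\theta(Re_1,s)^p\big)_+\dd s\to0\quad\text{for every }R>2 .
$$
Suppose that this integral is at least $\delta>0$ along a sequence $\theta\to0$. Let $c_R>0$ be the minimum of $\int_{|y|>R}Y(y,s)\dd y$ over $s\in[1,R]$. Evaluating~\eqref{eq:duhamel} at the origin, we obtain for $0<\tau\le1$
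$$
M_\theta(\tau)\le{\rm I}_\theta-c_R\delta+\int_1^\infty j(s-\tau)\bar u(s)^p\dd s+\int_\tau^1j(s-\tau)M_\theta(s)^p\dd s,
$$
where
$$
{\rm I}_\theta=\theta^\gamma\|u_0\|_\infty+\int_1^{T/\theta}j(s-1)\big(M_\theta(s)^p-\bar u(s)^p\big)_+\dd s .
$$
By dominated convergence, ${\rm I}_\theta\to0$. Fix $\theta$ in the sequence with ${\rm I}_\theta<c_R\delta/2$. For small $\ep>0$, the function $\bar u_\ep=\bar u(\cdot+\ep)$ satisfies on $[0,1]$
$$
\bar u_\ep(\tau)\ge-\frac{c_R\delta}4+\int_1^\infty j(s-\tau)\bar u(s)^p\dd s+\int_\tau^1j(s-\tau)\bar u_\ep(s)^p\dd s .
$$
Thus $M_\theta(1)<\bar u_\ep(1)$, and the two functions cannot meet for the first time as $\tau$ decreases. So $M_\theta$ is bounded on $(0,1]$, which contradicts blow-up at time $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:notflat}]
Locally uniform convergence to $\kappa$ would give $(T-t)^\gamma M(t)\to\kappa$, so it is enough to prove the first assertion. Suppose that it fails, so that Lemma~\ref{lem:flat} applies.

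Let $\widetilde Z$ and $\widetilde Y$ be the kernels in dimension $N+2$, and regard $\omega=-\partial_ru/r$ as a radial function on $\R^{N+2}$. For radial $F$ we have $Y(t)*(x_1F)=x_1\,\widetilde Y(t)*F$, and similarly for $Z$, because this is true for Gaussians. Differentiating~\eqref{eq:duhamel} with respect to $x_1$, we get
\begin{equation}\label{eq:omega}
\omega(t)=\widetilde Z(t)*\omega(0)+\int_0^t\widetilde Y(t-s)*(V\omega)(s)\dd s .
\end{equation}
Since $u_0$ is not constant, $\omega$ has a positive lower bound on compact subsets of $\R^{N+2}\times(0,T)$.

As $\a<1$, we may fix $\mu\in(\gamma+\a,\gamma+1)$. For $R$ to be chosen, let
$$
J(\theta)=\theta^\mu\inf\{\omega(x,T-\theta):|x|\le R\theta^{1/m}\}.
$$
Let $\delta>0$ be small. If $|x|\le R$ and $|y-x|<R(\tau^{1/m}-1)$, then $|y|<R\tau^{1/m}$. Hence, rescaling~\eqref{eq:omega} and discarding nonnegative terms, we obtain for small $\theta$
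\begin{gather*}
J(\theta)\ge{\rm II}_\theta\,\inf_{1+\delta\le\tau\le1/\delta}J(\theta\tau),\\
{\rm II}_\theta=\int_{1+\delta}^{1/\delta}p\,u_\theta(R\delta^{-1/m}e_1,\tau)^{p-1}\tau^{-\mu}\int_{|y|<R(\tau^{1/m}-1)}\widetilde Y(y,\tau-1)\dd y\dd\tau .
\end{gather*}
Let first $\theta\to0$, then $R\to\infty$, and finally $\delta\to0$. By Lemma~\ref{lem:flat} and~\eqref{eq:beta}, ${\rm II}_\theta$ tends to $b(\gamma+1)/b(\mu)>1$. So we can fix $\delta$, $R$ and $\theta_0$ such that ${\rm II}_\theta\ge1$ for $\theta\le\theta_0$. By induction on the intervals $[\theta_0(1+\delta)^{-n},\theta_0/\delta]$, it follows that $\inf_{(0,\theta_0]}J\ge\inf_{[\theta_0,\theta_0/\delta]}J>0$. Therefore
$$
M(T-\theta)\ge\int_0^{R\theta^{1/m}}r\,\omega(r,T-\theta)\dd r\ge c\,\theta^{\a-\mu}.
$$
Since $\mu-\a>\gamma$, this contradicts $M(T-\theta)\le C\theta^{-\gamma}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
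\section{Upper bounds for monotone solutions}\label{sect:typeI}

From now on we assume~\eqref{H1} and~\eqref{H2}. Formula~\eqref{eq:duhamel} can be written as $u=u_0+\Y[g+u^p-u_0^p]$. It follows that $w:=\partial_tu$ belongs to $C((0,T);L^\infty)$, that $t^{1-\a}w$ is bounded for $t$ away from $T$, and that
\begin{equation}\label{eq:w}
w(t)=Y(t)*g+\Y[Vw](t).
\end{equation}
To see this, solve~\eqref{eq:w} with $V=p(u_0+\int_0^tw)^{p-1}$ by contraction, integrate in time and use uniqueness. The Volterra operator $\phi\mapsto\Y[V\phi]$ preserves order and its iterates tend to zero, so sub- and supersolutions of~\eqref{eq:w} can be compared. In particular, $w\ge j(t)\inf g>0$, and $V$ increases in time.

At each fixed time, $u$ is a $C^2$ solution of the radial equation
\begin{equation}\label{eq:h}
\Delta u+u^p=h,\qquad h(r,t):=\partial_t^\a u=\frac1{\Gamma(1-\a)}\int_0^t\frac{w(r,s)}{(t-s)^\a}\dd s>0 .
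\end{equation}
We control $h$ by interpolation.

\begin{lema}\label{lem:interp}
If $u(r,t)\le B_1$ and $w(r,s)\le B_2s^{\a-1}$ for $0<s<t$, then $h(r,t)\le C_\a B_1^{1-\a}(B_2t^{\a-1})^\a$.
\end{lema}

\begin{proof}
Let $\tau=B_1/(B_2t^{\a-1})$. If $\tau\le t/2$, split the integral in~\eqref{eq:h} at $t-\tau$ to get $h\le C(B_1\tau^{-\a}+B_2t^{\a-1}\tau^{1-\a})$. If $\tau>t/2$, use instead $h\le CB_2$.
\end{proof}

The next lemma passes information from the origin to other points.

\begin{lema}\label{lem:v}
Let $t_0=T/2$. On $\R^N\times[t_0,T)$ there is a continuous function $v\ge1$, with $v\simeq w$, which is nondecreasing in $t$, nonincreasing in $r$, and satisfies $v(r,t)\ge v(0,t)/2$ for $r\le\lambda(t)/\sqrt p$.
\end{lema}

\begin{proof}
Let $v$ solve $v(t)=1+\int_{t_0}^tY(t-s)*(Vv)(s)\dd s$. By~\eqref{eq:w}, $w$ solves the same equation with the term $1$ replaced by
$$
Y(t)*g+\int_0^{t_0}Y(t-s)*(Vw)(s)\dd s\simeq1 .
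$$
Hence $v\simeq w$. Since $V$ has both monotonicity properties, so do the Picard iterates of $v$, and so does $v$. The Caputo derivative of $v$ based at $t_0$ is then nonnegative. Thus $-\Delta v\le Vv\le p\lambda(t)^{-2}v(0,t)$ in the sense of distributions, for each $t$. This gives $v(r,t)\ge v(0,t)\big(1-pr^2/(2N\lambda(t)^2)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:typeI}]
Given $t$, let $t'\in(t,T)$ satisfy $M(t')=2M(t)$. Since $\Delta u(0,t')\le0$, \eqref{eq:h} yields
$$
M(t')^p\ge h(0,t')\ge c(t'-t)^{-\a}M(t)\ge c(T-t)^{-\a}M(t),
$$
which is the lower bound.

For the upper bound, let $\rho(t)=v(0,t)\lambda(t)^{a+k}$, so that $M'\simeq\rho M^{1+k/a}$. If $\inf\rho>0$, the result follows by integration. Otherwise there are $t_n\to T$ with
$$
\rho_n:=\rho(t_n)=\min_{[t_0,t_n]}\rho\to0 .
$$
Put $\lambda_n=\lambda(t_n)$, and define $t_n'<t_n$ by $\lambda(t_n')=2\lambda_n$. Since $M'\le Cv(0,t_n)=C\rho_n\lambda_n^{-a-k}$ on $[t_n',t_n]$, we have $t_n-t_n'\ge c\lambda_n^k/\rho_n$.

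Let $t\in[t_n',t_n]$ and $\sqrt p\,r\le\lambda(t_0)$. Choose $s\in[t_0,t]$ with $\lambda(s)=\max\{\lambda(t),\sqrt p\,r\}$. By Lemma~\ref{lem:v} and the minimality of $\rho_n$,
$$
v(r,t)\ge v(r,s)\ge\tfrac12v(0,s)\ge c\rho_n(r+\lambda_n)^{-a-k}.
$$
Integrating in time,
\begin{equation}\label{eq:sep}
u(r,t_n)-u(r,t_n')\ge c\lambda_n^k(r+\lambda_n)^{-a-k}\quad\text{for }\sqrt p\,r\le\lambda(t_0).
\end{equation}

On the other hand, $w(r,s)\le Cv(0,t_n)s^{\a-1}$ for all $r$ and all $s\le t_n$. By Lemma~\ref{lem:interp}, and since $\a k\le2$, at the times $t_n$ and $t_n'$ we have
$$
0<h\le C\rho_n^\a\lambda_n^{-a-\a k}=o(\lambda_n^{-a-2})\quad\text{uniformly in }r.
$$
By~\eqref{eq:h} and continuous dependence for the radial initial value problem,
$$
\lambda_n^au(\lambda_nr,t_n)\to U_1(r),\qquad\lambda_n^au(\lambda_nr,t_n')\to U_2(r)
$$
locally uniformly on $[0,\infty)$. In particular $U\ge0$ on $[0,\infty)$, and hence $U>0$, since $U'$ would be negative at a first zero. Now~\eqref{eq:sep} gives $U_1-U_2\ge c(1+r)^{-a-k}$, against~\eqref{eq:gap}.
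\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable type II blow-up}\label{sect:typeII}

In this section $p>p_{JL}$ and $m>\sigma$. Let $d=N-2\nu>2$. For radial $\phi$,
\begin{equation}\label{eq:ground}
\big(\Delta+p\ell_*^{p-1}r^{-2}\big)(r^{-\nu}\phi)=r^{-\nu}\Delta_d\phi\quad\text{for }r>0 .
\end{equation}
Since $\a\sigma<2$, we can fix $\nu'\in(\nu,(N-2)/2)$ such that
$$
\eta:=2-\a(\nu'-a)>0 .
$$
Then $H:=\nu'(N-2-\nu')>p\ell_*^{p-1}$. We fix $\ep_0>0$ and $H_1<H$ such that
\begin{equation}\label{eq:ep0}
p\big((1+\ep_0)U_*+1\big)^{p-1}\le H_1r^{-2}+C .
\end{equation}
The proof rests on a feedback. While $u$ is almost below $U_*$, the function $w$ is at most of order $r^{-\nu'}$. Then $h$ is smaller than $U_*^p$ by a factor $r^\eta$, and~\eqref{eq:h} keeps $u$ almost below $U_*$.

\begin{lema}\label{lem:comparison}
Let $t_1<T$ and $t_1\le1$.

\noindent{\rm(i)} Let $\psi=\psi(x)>0$. Suppose that $\psi$ and $\Delta\psi$ are locally integrable, and bounded outside a ball. If $g\le B\psi$, and $\Delta\psi+V\psi\le C_0\psi$ for $t\le t_1$, then $w\le CBt^{\a-1}\psi$ for $t\le t_1$, where $C=C(\a,C_0)$.

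\noindent{\rm(ii)} Let $\phi\ge0$ be bounded and continuous for $t\le t_1$, with $\phi=0$ for $t\le0$. If $\partial_t^\a\phi-\Delta\phi\le V\phi+B\mathbf 1_{\{t>0\}}$ in the sense of distributions, then $\phi\le Bw/(\a\inf g)$ for $0<t\le t_1$.
\end{lema}

\begin{proof}
(i) Let $e(t)$ solve $e(t)=j(t)+C_0\int_0^tj(t-s)e(s)\dd s$, so that $e\le Ct^{\a-1}$ on $(0,1]$. We have the identity
$$
e(t)\psi=Y(t)*\psi+\Y\big[e\,(C_0\psi-\Delta\psi)\big](t).
$$
For smooth compactly supported $\psi$ it is checked with the Fourier--Laplace transform, and the general case follows by approximation. Hence $Be(t)\psi$ is a supersolution of~\eqref{eq:w}.

(ii) By Duhamel's formula, $\phi\le\Y[V\phi]+Bt\,j(t)/\a$. Compare with~\eqref{eq:w}, using $Y(t)*g\ge j(t)\inf g$.
\end{proof}

We now make the feedback precise. Let $\bar\lambda=\ell_*^{-1/a}$.

\begin{lema}\label{lem:trap}
There are $\ep,C>0$, depending only on $N$, $p$ and $\a$, with the following property. If
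\begin{equation}\label{eq:small}
u_0\le U_*+\ep\quad\text{and}\quad g\le\ep u_0^{p-1},
\end{equation}
then, for all $t\in(0,T)$ with $t\le1$,
\begin{gather}
\label{eq:trap}
u(r,t)\le(1+\ep_0)U_*(r)+1,\\
\label{eq:close}
|u(r,t)-U_{\lambda(t)}(r)|\le Ct^{-\eta/m}(r+\lambda(t))^{\eta-a}\quad\text{if }r\le t^{1/m}\text{ and }\lambda(t)\le\bar\lambda t^{1/m}.
\end{gather}
\end{lema}

\begin{proof}
Assume first that $T>1$ and that~\eqref{eq:trap} holds for $t\le1$. Write $\lambda=\lambda(1)$. For $t\le1$ we have both $V\le H_1r^{-2}+C$ and $V\le p\lambda^{-2}$. Let $\delta>0$ be a small constant. Using the first bound for $r\ge\sqrt\delta\lambda$ and the second one otherwise, we get
$$
V\le\frac{H}{r^2+\delta^2\lambda^2}+C .
$$
Let $\psi_0=(r^2+\delta^2\lambda^2)^{-\nu'/2}$ and $\psi=1+\psi_0$. A direct computation gives $-\Delta\psi_0\ge H\psi_0/(r^2+\delta^2\lambda^2)$. Since $\nu'>2$, we also have $V\le C\psi$. Hence $\Delta\psi+V\psi\le C\psi$ and $g\le C\ep\psi$, with constants independent of $\lambda$. By Lemma~\ref{lem:comparison},
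\begin{equation}\label{eq:wbound}
w\le C\ep t^{\a-1}\psi\quad\text{for }0<t\le1 .
\end{equation}
Integrating in time,
\begin{equation}\label{eq:outer}
u(r,1)\le U_*(r)+C\ep\quad\text{for }r\ge1 .
\end{equation}

Let now $r\le1$. If $\lambda>\bar\lambda$, then $u(r,1)<\ell_*\le U_*(r)$. If $\lambda\le\bar\lambda$, then $u(r,1)\le C(r+\lambda)^{-a}$ and $\psi\le C(r+\lambda)^{-\nu'}$. So~\eqref{eq:wbound} and Lemma~\ref{lem:interp} yield
$$
0<h(r,1)\le C\ep^\a(r+\lambda)^{\eta-a-2}.
$$
For small $\ep$, Lemma~\ref{lem:ode} in the Appendix then gives
\begin{equation}\label{eq:inner}
|u(r,1)-U_\lambda(r)|\le C\ep^\a(r+\lambda)^{\eta-a}.
\end{equation}
In both cases, $u(r,1)\le(1+C\ep^\a)U_*(r)$ for $r\le1$.

In general, suppose that~\eqref{eq:trap} holds up to a time $t<T$, $t\le1$, and let $\mu=t^{1/m}\le1$. The solution $\mu^au(\mu x,\mu^ms)$ satisfies~\eqref{eq:small} with $\mu^a\ep$ in place of $\ep$, and it satisfies~\eqref{eq:trap} for $s\le1$. We apply the previous estimates to it and scale back. From~\eqref{eq:inner} we obtain~\eqref{eq:close}. If $\ep$ is small, we also obtain $u(\cdot,t)\le(1+\ep_0)U_*+1/2$. This stronger form of~\eqref{eq:trap} is true at $t=0$, and $u$ is continuous in time with values in $L^\infty$. So~\eqref{eq:trap} never fails.
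\end{proof}

The last ingredient is a lower bound for $w$ with the exact exponent $\nu$.

\begin{lema}\label{lem:lower}
Let $t_1\le\min\{1,T,T'\}$, and suppose that
\begin{equation}\label{eq:Vlow}
r^2V(r,t)\ge p\ell_*^{p-1}-C_1\big((T'-t)r^{-\sigma}+r^\eta\big)\quad\text{for }0<r\le1,\ 0<t<t_1 .
\end{equation}
Then
$$
w(r,t)\ge c_1r^{-\nu}\quad\text{if }r\le r_1,\ 0<t<t_1\text{ and }T'-t\le\delta_1r^\sigma .
$$
The constants $c_1,r_1,\delta_1>0$ depend only on $N$, $p$, $\a$, $C_1$ and lower bounds for $T'$ and $\inf g$.
\end{lema}

\begin{proof}
Fix $\theta\in(0,\a)$ with $\sigma\theta<d-2$, and $0<\eta'<\min\{\eta,(m-\sigma)\theta\}$. For $t<T'$, set
$$
s=T'-t,\qquad F=r^{-\sigma\theta}(s+r^m)^\theta,\qquad y=\frac{r^m}{s+r^m}\in(0,1).
$$
We take time derivatives as in~\eqref{eq:ancient}, which is possible because $\theta<\a$. By scaling, $r^2\partial_t^\a F=-Cy^\a F$. Since $r\partial_r\log F=\theta(my-\sigma)$ and $r\partial_ry=my(1-y)$, we also have $-r^2\Delta_dF\ge(c_0-Cy)F$, where $c_0=\sigma\theta(d-2-\sigma\theta)>0$. As $y\le y^\a\le y^\theta$,
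\begin{equation}\label{eq:F}
r^2(\partial_t^\a-\Delta_d)F\ge c_0F-Cy^\theta F=c_0F-Cr^{(m-\sigma)\theta}.
\end{equation}

Let $K=\max\{2,2C_1/c_0\}$, $\chi=1+r^{\eta'}-KF$ and $\underline V=\min\{V,p\ell_*^{p-1}r^{-2}\}$, where $V$ is only needed for $t>0$. Let $r_0\le1$ be small, with $r_0^\sigma\le T'$. For $r\le r_0$ and $t\le0$ we have $F\ge1$, so $\chi\le0$. At points with $r\le r_0$ and $\chi>0$ we have $\chi\le2$ and $F\le1$, whence $sr^{-\sigma}\le F^{1/\theta}\le F$. At these points, \eqref{eq:ground}, \eqref{eq:Vlow} and~\eqref{eq:F} give
$$
\begin{aligned}
r^{2+\nu}(\partial_t^\a-\Delta-\underline V)(r^{-\nu}\chi)&\le-\eta'(\eta'+d-2)r^{\eta'}-Kc_0F+CKr^{(m-\sigma)\theta}+2C_1(F+r^\eta)\\
&\le-cr^{\eta'},
\end{aligned}
$$
provided $r_0$ is small enough.

Define $\phi=(r^{-\nu}\chi-3r_0^{-\nu})_+$ for $0<r\le r_0$, and $\phi=0$ otherwise. This function vanishes for $t\le0$ and near $r=r_0$. It also vanishes near $r=0$, and is bounded, as long as $t$ stays away from $T'$. By Kato's inequality, which holds for $\partial_t^\a-\Delta$ by convexity,
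$$
(\partial_t^\a-\Delta-\underline V)\phi\le\big(-cr^{\eta'-\nu-2}+Cr_0^{-\nu}r^{-2}\big)\mathbf 1_{\{\phi>0\}}\le B\mathbf 1_{\{t>0\}},
$$
because $\eta'<\nu$. Lemma~\ref{lem:comparison} yields $w\ge c\phi$. Finally, if $r\le r_1$ and $s\le\delta_1r^\sigma$, then $F\le(\delta_1+r_1^{m-\sigma})^\theta$. For small $r_1$ and $\delta_1$ this implies $\phi\ge r^{-\nu}/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:typeII}]
Let $\ep$ be as in Lemma~\ref{lem:trap}, and $\ep'=\ep/(2p)$. Scaling transforms $U+c$ into $U_{\lambda_0}+\ep'$, with $\lambda_0=(c/\ep')^{1/a}$. So we may work with data close to $U_{\lambda_0}+\ep'$, where $\lambda_0$ is small. For this particular datum, $g=(U_{\lambda_0}+\ep')^p-U_{\lambda_0}^p$ lies between $(\ep')^p$ and $p\ep'u_0^{p-1}$. Hence all $u_0$ in a $C^2_b$ neighborhood of it satisfy~\eqref{eq:small} and
$$
u_0\ge U_{\lambda_0},\qquad \inf g\ge(\ep')^p/2 .
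$$

\noindent\emph{Step 1: $T\le1$ if $\lambda_0$ is small. } Suppose that $T>1$. By~\eqref{eq:U}, $r^au\ge\ell_*-C\lambda_0^\sigma r^{-\sigma}$. So~\eqref{eq:Vlow} holds with $t_1=1$, $T'=1+\lambda_0^\sigma$, and a constant $C_1$ independent of $\lambda_0$. Let $r\le r_1$ be small, and suppose that $\lambda_0\le r$ and $\lambda_0^\sigma\le\delta_1r^\sigma/2$. We integrate the bound in Lemma~\ref{lem:lower} over $(1-\delta_1r^\sigma/2,1)$ and compare with~\eqref{eq:close}, noting that $\lambda(1)\le\lambda_0$. This gives
$$
\ell_*-C\lambda_0^\sigma r^{-\sigma}+\frac{c_1\delta_1}2\le r^au(r,1)\le\ell_*+Cr^\eta .
$$
Choosing first $r$ and then $\lambda_0$ small, we reach a contradiction.

\noindent\emph{Step 2: the profile. } Now Lemma~\ref{lem:trap} applies on all of $(0,T)$, and $\lambda(t)\to0$ as $t\to T$. For $t$ close to $T$, estimate~\eqref{eq:profileII} follows from~\eqref{eq:close} if $r\le t^{1/m}$, and from~\eqref{eq:trap} if $t^{1/m}\le r\le1$. Let $u(r,T)$ denote the monotone limit of $u(r,t)$. Then
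\begin{equation}\label{eq:final}
|u(r,T)-U_*(r)|\le Cr^{\eta-a}\quad\text{for }0<r\le1 .
\end{equation}

\noindent\emph{Step 3: bounds for $w$. } By~\eqref{eq:final} and monotonicity in time, $V\le p\ell_*^{p-1}r^{-2}+Cr^{\eta-2}$ for $r\le1$, and $V$ is bounded for $r\ge1$. Let $\psi>0$ be smooth for $r>0$, equal to $r^{-\nu}(1-r^{\eta/2})$ for $r\le1/2$, and constant for large $r$. By~\eqref{eq:ground}, $\Delta\psi+V\psi\le0$ for small $r$, so $\Delta\psi+V\psi\le C\psi$ everywhere. As $\nu+2<N$, Lemma~\ref{lem:comparison} applies and gives $w\le Ct^{\a-1}\psi$. Thus
\begin{equation}\label{eq:up}
u(r,T)-u(r,t)\le C(T-t)r^{-\nu}\quad\text{for }r\le1,\ 0<t<T .
\end{equation}
By~\eqref{eq:final} and~\eqref{eq:up}, condition~\eqref{eq:Vlow} holds with $t_1=T'=T$. Lemma~\ref{lem:lower}, with new constants, gives
\begin{equation}\label{eq:down}
u(r,T)-u(r,t)\ge c_1(T-t)r^{-\nu}\quad\text{if }r\le r_1\text{ and }T-t\le\delta_1r^\sigma .
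\end{equation}

\noindent\emph{Step 4: the rate. } Let $t$ be close to $T$, and $\lambda=\lambda(t)$. Choose $r\simeq\lambda$ with $U_*(r)=3M(t)$. By~\eqref{eq:final}, $u(r,T)-u(r,t)\ge M(t)=\lambda^{-a}$. So~\eqref{eq:up} yields $\lambda^\sigma\le C(T-t)$.

Next choose $r$ with $T-t=\delta_1r^\sigma$, so that $\lambda\le Cr$. By~\eqref{eq:down}, \eqref{eq:final}, \eqref{eq:profileII} and~\eqref{eq:U},
$$
c_1\delta_1r^{-a}\le U_*(r)-U_\lambda(r)+Cr^{\eta-a}\le C\lambda^\sigma r^{-\nu}+Cr^{\eta-a}.
$$
Since $r$ is small, $\lambda^\sigma\ge cr^\sigma$. Hence $\lambda(t)^\sigma\simeq T-t$, which is~\eqref{eq:rateII}. The blow-up is of type~II because $a/\sigma>a/m=\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lema}{0}

The following perturbation result for the stationary equation was used in Lemma~\ref{lem:trap}. Its constants do not depend on how concentrated the solution is.

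\begin{lema}\label{lem:ode}
Let $p>p_{JL}$ and $\eta,\bar\lambda>0$. There are $\delta_0,C>0$ with the following property. Let $0<\lambda\le\bar\lambda$ and $0<\delta\le\delta_0$, and let $\phi\in C^2(\overline{B_1})$ be positive and radial, with $\phi(0)=\lambda^{-a}$. If
$$
|\Delta\phi+\phi^p|\le\delta(r+\lambda)^{\eta-a-2}\quad\text{in }B_1,
$$
then $|\phi-U_\lambda|\le C\delta(r+\lambda)^{\eta-a}$ in $B_1$.
\end{lema}

\begin{proof}
Let $e=\phi-U_\lambda$ and $F=\Delta e+pU_\lambda^{p-1}e$. The function $z_\lambda(r)=\lambda^{-\nu}z(r/\lambda)$ solves $\Delta z_\lambda+pU_\lambda^{p-1}z_\lambda=0$, and $z_\lambda\simeq(r+\lambda)^{-\nu}$ by~\eqref{eq:U}. Since $e(0)=e'(0)=0$,
$$
e(r)=z_\lambda(r)\int_0^r\frac{1}{z_\lambda(\rho)^2\rho^{N-1}}\int_0^\rho z_\lambda(\xi)F(\xi)\xi^{N-1}\dd\xi\dd\rho .
$$
Suppose that $|F|\le2\delta(r+\lambda)^{\eta-a-2}$ on $[0,R]$, with $R\le1$. This is true for small $R$. Since $a+2+\nu<N$, the inner integral is bounded by $C\delta\rho^N(\rho+\lambda)^{\eta-a-2-\nu}$. Therefore, on $[0,R]$,
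$$
|e(r)|\le C\delta(r+\lambda)^{-\nu}\int_0^r(\rho+\lambda)^{\sigma+\eta-1}\dd\rho\le C\delta(r+\lambda)^{\eta-a}.
$$
Recall that $U_\lambda\simeq(r+\lambda)^{-a}$ and $r+\lambda\le1+\bar\lambda$. If $\delta_0$ is small, then $|e|\le U_\lambda/2$ on $[0,R]$, and
$$
|F|\le|\Delta\phi+\phi^p|+CU_\lambda^{p-2}e^2\le(\delta+C\delta^2)(r+\lambda)^{\eta-a-2}\le\tfrac32\delta(r+\lambda)^{\eta-a-2}.
$$
By continuity, the assumption on $F$ holds with $R=1$.
\end{proof}

\end{document}
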